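\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\pl}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
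\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ext}{\mathscr{E}\hspace*{-1pt}xt}
\newcommand{\stars}{\begin{center}* \ \, * \ \, *\end{center}}

\begin{document}

\title[Gerstenhaber algebras from commuting pairs]
{Gerstenhaber algebras from commuting pairs in exact monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and Kowalzig conjectured that, under mild conditions on a monoidal
category, the $\Ext$ groups from a braided cocommutative comonoid to a braided
commutative monoid in its weak centres form a Gerstenhaber algebra whenever the
two objects commute. They proved this for modules over a bialgebroid. We prove
the conjecture for every exact category with a bilinear monoidal structure in
which their splicing product and loop bracket are defined. No projective or
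injective objects are required, and the braidings need not be invertible. The
structure is induced by a differential graded operad with multiplication, hence
by an $E_2$-algebra, and it exists as soon as the tensor product is exact in its
first variable. For trivial coefficients, this answers a question of Hermann
without any assumption on resolutions. Two examples show that the conjecture is
false if no exactness is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Schwede \cite{Schw} described the Gerstenhaber bracket on Hochschild cohomology
as a loop in a category of extensions, using Retakh's computation of the
homotopy groups of such categories \cite{Ret,NeeRet}. Hermann \cite{Her} carried
this loop over to the self-extensions of the unit in an exact monoidal category,
and asked when it yields a Gerstenhaber algebra \cite[Question~5.2.15]{Her}.
Fiorenza and Kowalzig then introduced coefficients into both arguments of $\Ext$
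and proposed the following.

\begin{conj*}[\cite{FioKow}]
In a monoidal category $\sC$ subject to mild conditions, consider a braided
cocommutative comonoid $X$ in the right weak centre and a braided commutative
monoid $Z$ in the left weak centre. If their braidings agree on $Z\ot X$, then
$\Ext_\sC(X,Z)$ is a Gerstenhaber algebra.
\end{conj*}

We call $(X,Z)$, with all this structure, a \emph{commuting pair}; the axioms are
listed in \S\ref{app:centres}. The intended product of two extensions is the
splice $\mu\#(\E\ot Z)\#(X\ot\F)\#\Delta$, and the intended bracket is the class
of a hexagonal loop of extensions, recalled in \S\ref{sec:hexagon}. The main
theorem of \cite{FioKow} treats modules over a left bialgebroid, by means of an
explicit operad structure on the bar complex. For general $\sC$, the conditions
are not specified there, and even the bilinearity of the two operations is left
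open.

The condition we use is the following. Call a bounded complex over an exact
category \emph{acyclic} if it vanishes in the bounded derived category.
\begin{equation}\label{E}\tag{E}
\text{If $A$ and $B$ are bounded acyclic complexes, so are $A\ot B$, $A\ot X$,
and $A\ot Z$.}
\end{equation}
It holds, for instance, if $-\ot M$ is exact for every object $M$. It also holds
whenever the hexagon of any two extensions consists of exact sequences, so it
asks for nothing beyond what is needed to define the operations in question.

\begin{theorem*}[Proposition \ref{prop:necessary} and Theorems \ref{thm:main},
\ref{thm:hexagon}]
Let $\sC$ be an exact category with a bilinear monoidal structure, and let
$(X,Z)$ be a commuting pair in $\sC$.
\begin{enumerate}
\item If \eqref{E} holds, then $\Ext_\sC(X,Z)$ is the cohomology of the total
complex of a differential graded operad with multiplication. This complex is an
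$E_2$-algebra, independent of choices up to quasi-isomorphism, and
$\Ext_\sC(X,Z)$ is a Gerstenhaber algebra.
\item Under \eqref{E}, if the hexagon of two extensions of lengths $p$ and $q$
is defined, then their product is the class of the splice, and their bracket is
$(-1)^{p-1}$ times the class of the hexagon.
\item If the hexagon is defined for all pairs of extensions of $X$ by $Z$, then
\eqref{E} holds.
\end{enumerate}
\end{theorem*}

Part (1) is proved more generally for quotients of monoidal dg categories. This
also covers abelian categories with a non-exact tensor product, provided that
$X$ has suitable resolutions (\S\ref{sec:res}). For a left bialgebroid $(U,A)$,
it shows that $\Ext_U(X,Z)$ is a Gerstenhaber algebra if $U$ and $X$ are flat as
right $A$-modules. Neither flatness assumption can be omitted: in
\S\ref{sec:counter}, we give a commutative and cocommutative Hopf algebra over
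$\mathbb Z$ whose Yoneda algebra is not graded commutative, and a commuting pair
of modules over a commutative ring with $\Ext^0=0$ and $\Ext^2\neq0$.

The proof has two steps. First, the axioms of a commuting pair make the
two-sided Kleisli category, with morphisms $M\ot X\to N\ot Z$, into a monoidal
category. The endomorphisms of its unit are the maps $X\to Z$, which reduces the
problem to trivial coefficients. Second, we kill all morphisms from acyclic
complexes to this unit by freely attaching cells. The result is a strictly
associative monoid, and the required operad is its endomorphism operad.

\stars

For $X=Z=\one$, cochain level structures were obtained by Shoikhet \cite{Sho},
and by Lowen and Van den Bergh \cite{LowVdB} for abelian categories with enough
projectives that are flat on one side. Volkov and Witherspoon \cite{VolWit}
answered Hermann's question when the unit has a projective resolution all of
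whose tensor powers are again resolutions. With coefficients, and apart from
\cite{FioKow}, the closest result is due to Schweigert and Woike \cite{SchWoi},
who construct an $E_2$-structure for $X=\one$ in finite tensor categories; see
the introduction of \cite{FioKow} for a variant by the same authors with two
coefficients, again in finite tensor categories.

Several ideas below come from earlier work. Computing the derived endomorphisms
of the unit by a (co)Hochschild complex of a multiplicative resolution is the
strategy of \cite{LowVdB}. The operators $D_a$ of \S\ref{sec:operad} are
analogues of Volkov's homotopy liftings \cite{Vol}. Our envelopes are a version
of Drinfel'd's description of dg quotients by ind-objects \cite{Dri}. Two-sided
Kleisli categories are standard \cite{PowWat}, and Lemma \ref{lem:kleisli} is a
relative of the monoidal structure on modules over a commutative algebra in the
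centre \cite{Schau}.

\stars

Categories are linear over a commutative ring $\Bbbk$ and are taken to be small,
after enlarging the universe if necessary. Monoidal products are bilinear, and
their constraints are suppressed. Gradings are cohomological, $\pl$ is the
differential of a complex of morphisms, and
$(f\ot g)(f'\ot g')=(-1)^{|g||f'|}ff'\ot gg'$. We write $x\equiv y$ if $x-y$ is
a coboundary.

\section{Operations on extensions}

\subsection{Quotients and roofs}\label{sec:roofs}

Let $\sD$ be a monoidal dg category closed under shifts and cones, and let
$(X,Z)$ be a commuting pair in $\sD$, with structure maps
$\Delta,\varepsilon,\tau$ and $\mu,\eta,\sigma$.

\begin{dfn}
A full subcategory $\sA\subset\sD$ is \emph{admissible} if it is closed under
shifts, cones, and homotopy equivalences, contains $0$, and contains $A\ot B$,
$A\ot X$, and $A\ot Z$ for all $A,B\in\sA$.
\end{dfn}

Fix such an $\sA$. A \emph{weak equivalence} is a closed morphism of degree zero
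with cone in $\sA$, and $\Ext^n_{\sD/\sA}(M,N)$ is the module of morphisms
$M\to N[n]$ in the Verdier quotient $H^0\sD/H^0\sA$. Its elements are fractions
$fs^{-1}$, with $s$ a weak equivalence and $f$ closed of degree $n$. As $-\ot X$
and $-\ot Z$ descend to the quotient, we may put
\begin{equation}\label{eq:cup}
\alpha\cup\beta:=\mu\,(\alpha\ot Z)\,\sigma_X\,(\beta\ot X)\,\Delta,
\qquad \alpha,\beta\in\Ext_{\sD/\sA}(X,Z).
\end{equation}

\begin{dfn}
An \emph{$n$-roof} is a diagram
$X\xrightarrow{j}Y\xleftarrow{s}G\xrightarrow{f}Z$ of closed morphisms, where
$j$ has degree zero, $s$ is a weak equivalence, and $f$ has degree $n$. A
morphism of $n$-roofs consists of closed maps $\varphi\colon G\to G'$ and
$\varphi_0\colon Y\to Y'$ of degree zero with $\varphi_0j=j'$,
$s'\varphi=\varphi_0s$, and $f'\varphi=f$. We denote a roof by $G$, and write
$-G$ for the roof with $f$ replaced by $-f$.
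\end{dfn}

The main example is the dg category $\sD$ of bounded complexes over an exact
category $\sC$ with a monoidal structure. A commuting pair in $\sC$ is one in
$\sD$, with braidings defined degreewise. A complex is \emph{exact} if it is
spliced from short exact sequences. The acyclic complexes are the direct
summands, in the homotopy category, of bounded exact ones, and \eqref{E} says
that they form an admissible subcategory $\sA$.

An extension $\E\colon0\to Z\to E_{p-1}\to\cdots\to E_0\to X\to0$ gives a
$p$-roof with $j=\id_X$. Its complex $E$ has $E_i$ in degree $-i$, with $E_p=Z$.
The map $s\colon E\to X$ is the augmentation, and $f\colon E\to Z$ is
$e_p:=(-1)^{p(p-1)/2}$ times the projection onto $E_p$. Sending $\E$ to
$fs^{-1}$ identifies Yoneda's $\Ext_\sC(X,Z)$ with $\Ext_{\sD/\sA}(X,Z)$; see,
\emph{e.g.}, \cite[\S2]{VolWit}. The sign $e_p$ makes splicing correspond to
composition.

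\subsection{The hexagon}\label{sec:hexagon}

We stay in the main example. Let $\E$ and $\F$ be extensions of $X$ by $Z$ of
lengths $p,q\geq1$, with roofs $(E,s,f)$ and $(F,t,g)$. The vertices of the
hexagon in \cite[\S1.4]{FioKow} are obtained by applying $\mu\#(-)\#\Delta$,
that is, pushout along $\mu$ and pullback along $\Delta$, to the sequences
\begin{equation}\label{eq:vertices}
(\E\ot Z)\#(X\ot\F),\qquad E\ot F\xrightarrow{s\ot t}X\ot X,\qquad
(Z\ot\F)\#(\E\ot X),
\end{equation}
and to those with $\E$ and $\F$ exchanged. The middle one is called
$\mathbf{Moloch}(\E,\F)$ in \emph{op.~cit.} We say that the hexagon is
\emph{defined} if these six sequences are exact.

\begin{prop}\label{prop:necessary}
Condition \eqref{E} holds in each of the following cases:
\begin{enumerate}
\item the hexagon is defined for all $\E$ and $\F$;
\item $-\ot M$ is exact for all $M\in\sC$;
\item $M\ot-$ is exact for all $M\in\sC$, and $\sigma$ and $\tau$ are invertible.
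\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider bounded exact complexes $A$ and $B$. For (1), let $\E$
be the direct sum of a long trivial extension
$0\to Z=Z\to0\to\cdots\to0\to X=X\to0$ and of a shift of $A$ supported in the
range of its zero terms. Construct $\F$ from $B$ in the same way. Then shifts of
$A\ot Z$, $A\ot B$, and $A\ot X$ are direct summands of the three sequences
\eqref{eq:vertices}. For (2), the product of $A$ with a bounded complex $W$ is
an iterated cone of shifts of the exact complexes $A\ot W^i$. For (3), use the
mirror argument for $A\ot B$, together with $A\ot X\simeq X\ot A$ and
$A\ot Z\simeq Z\ot A$.
\end{proof}

Assume that the hexagon of $\E$ and $\F$ is defined. We rewrite it as a loop of
$(p+q)$-roofs, all with $Y=X\ot X$ and $j=\Delta$. Let $T(E,F)$ be the roof
$\big(E\ot F,\,s\ot t,\,\mu(f\ot g)\big)$. Let $S(E,F)$ be the complex of the
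splice $(\E\ot Z)\#(X\ot\F)$. It has closed projections
\[
\pi_1\colon S(E,F)\to X\ot F,\qquad \pi_2\colon S(E,F)\to E\ot Z
\]
of degrees $0$ and $q$. Here $\pi_1$ is the identity on $X\ot F_i$ for $i<q$ and
is $s\ot Z$ on $E_0\ot Z$, while $\pi_2$ is $(-1)^{qi}e_q$ on $E_i\ot Z$. They
exhibit $S(E,F)$ as the fibre product defined by
\begin{equation}\label{eq:fibre}
(X\ot g)\pi_1=(s\ot Z)\pi_2 .
\end{equation}
It is a roof by means of $(X\ot t)\pi_1$ and $\mu(f\ot Z)\pi_2$. Since
$e_{p+q}=(-1)^{pq}e_pe_q$, the maps from $S(E,F)$ and $T(E,F)$ to $Z$ are both
$e_{p+q}\mu$ on the term $Z\ot Z$, in agreement with \S\ref{sec:roofs}.

Define $\lambda\colon E\ot F\to S(E,F)$ and $\kappa\colon E\ot F\to S(F,E)$ by
\begin{equation}\label{eq:edges}
\begin{aligned}
\pi_1\lambda&=s\ot F, & \pi_2\lambda&=E\ot g,\\
\pi_1\kappa&=\tau_E(E\ot t),\qquad & \pi_2\kappa&=\sigma_F(f\ot F).
\end{aligned}
\end{equation}
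For $\kappa$, the fibre product condition reads
$\tau_Z(f\ot t)=\sigma_X(f\ot t)$, which holds for a commuting pair. As
$\tau_X\Delta=\Delta$ and $\mu\sigma_Z=\mu$, we obtain a loop of roofs
\begin{equation}\label{eq:loop}
\begin{split}
S(E,F)\xleftarrow{\ \lambda\ }T(E,F)&\xrightarrow{\ \kappa\ }(-1)^{pq}S(F,E)\\
&\xleftarrow{\ \lambda\ }(-1)^{pq}T(F,E)\xrightarrow{\ \kappa\ }S(E,F),
\end{split}
\end{equation}
with $\lambda_0=\id$ and $\kappa_0=\tau_X$. In the notation of \cite{FioKow},
$\kappa$ is the composite $(\sigma|\tau)\circ\varrho$ of two consecutive edges;
we have also made the signs on the vertices explicit. For each vertex $G$, there
are natural morphisms of roofs $G\leftarrow G\#\Delta\to\mu\#G\#\Delta$. Hence
\eqref{eq:loop} is freely homotopic, in the category of roofs, to the hexagon in
the extension category $\ext^{p+q}_\sC(X,Z)$.

\subsection{Envelopes}\label{sec:envelopes}

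We return to general $\sD$ and $\sA$. Let $\sB$ be a dg category equipped with a
dg functor $\sD\to\sB$ that is the identity on objects.

A \emph{twisted sum} over $\sB$ is a formal sum $M=\bigoplus_iM_i$ of objects,
with a matrix $\delta$ of degree one such that $\pl\delta+\delta^2=0$. We
require the summands to carry weights in $\mathbb N$ that are strictly lowered
by $\delta$. All matrices are column finite: the morphisms $M\to N$ of degree
$d$ are the elements of $\prod_i\bigoplus_j\sB(M_i,N_j)^d$. With the differential
$\varphi\mapsto\pl\varphi+\delta\varphi-(-1)^{|\varphi|}\varphi\delta$, again
written $\pl$, twisted sums form a dg category $\widehat\sB$ containing $\sB$.
If $\sB$ is monoidal, so is $\widehat\sB$, with twisting
$\delta\ot\id+\id\ot\delta$ on a tensor product.

Call $Q\in\widehat\sB$ \emph{local} if $\widehat\sB(A,Q)$ is acyclic for all
$A\in\sA$. An \emph{envelope} of $N\in\sB$ is a local twisted sum having $N$ as a
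summand of weight zero and all other summands in $\sA$. The inclusion $\iota$ of
$N$ is then closed.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $Q$ is local and all summands of $M$ lie in $\sA$, then
$\widehat\sB(M,Q)$ is acyclic.
\item Every object $N$ has an envelope. Between two envelopes there is a closed
morphism of degree zero commuting with the inclusions of $N$, and any such
morphism is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filtering $M$ by weight presents $\widehat\sB(M,Q)$ as the limit of a tower
of surjections, starting from $0$, whose kernels are products of the acyclic
complexes $\widehat\sB(M_i,Q)$. Such a limit is acyclic.

(2) Put $N_0=N$. To obtain $N_{n+1}$ from $N_n$, add for each $A\in\sA$ and each
closed $c\colon A\to N_n$ of degree one a summand $A$ of weight $n+1$, on which
$\delta$ equals $c$. The inclusion of this summand has differential $c$. Every
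morphism from $A$ to the union of the $N_n$ lands in some $N_n$, and $\sA$ is
closed under shifts, so the union is local.

By (1), for an envelope $N'$ and a local $Q$, restriction
$\widehat\sB(N',Q)\to\widehat\sB(N,Q)$ is surjective with acyclic kernel. Thus
closed maps $N\to Q$ extend to closed maps on $N'$, uniquely up to homotopy. The
remaining assertions follow.
\end{proof}

A \emph{pointed module} is a contravariant dg functor $R$ from $\sD$ to
complexes that sends $\sA$ to acyclic complexes, together with a cocycle
$z\in R(Z)^0$. We write $x\varphi$ for the action of a morphism $\varphi$ on
$x$. Weak equivalences act by quasi-isomorphisms, so morphisms of the Verdier
quotient act on the cohomology of $R$. An envelope $\iota_I\colon Z\to I$ in
$\widehat\sD$ gives the pointed module $R_I=\widehat\sD(-,I)$, with $z=\iota_I$.

\begin{lemma}\label{lem:I}
The map $\Ext^n_{\sD/\sA}(M,Z)\to H^nR_I(M)$, $\alpha\mapsto\iota_I\alpha$, is
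bijective.
\end{lemma}

\begin{proof}
Any finite set of summands of $I$ lies in a finite, $\delta$-stable subsum $I_0$
containing $Z$. As an iterated cone, $I_0$ is isomorphic to an object of $\sD$,
and $Z\to I_0$ is a weak equivalence. A closed morphism $M\to I$ factors through
some $I_0$, which proves surjectivity. If $\iota_Ifs^{-1}=0$, then $f$ becomes
null-homotopic in $I$, hence in some $I_0$. It therefore vanishes in the
quotient.
\end{proof}

\subsection{The class of a loop}\label{sec:holonomy}

In \cite[\S1.7]{FioKow}, following \cite{Schw}, the class of a loop is found by
transporting cocycles on a projective resolution. We do the same with a pointed
module $(R,z)$ in place of the resolution.

\begin{lemma}\label{lem:lift}
Let $s\colon G\to Y$ be a weak equivalence, $c\in R(Y)$ a cocycle, and
$y\in R(G)$ an element with $\pl y=cs$. There is an $x\in R(Y)$, unique up to a
coboundary, with $\pl x=c$ and $xs\equiv y$.
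\end{lemma}

\begin{proof}
Since $s$ acts by a quasi-isomorphism, $c=\pl x_0$ for some $x_0$. The cocycle
$y-x_0s$ is cohomologous to $x_1s$ for a cocycle $x_1$, and $x=x_0+x_1$ is a
solution. The difference of two solutions is a cocycle whose class is killed by
$s$.
\end{proof}

A \emph{representative} of an $n$-roof is a pair
$r=(c,h)\in R(Y)^n\times R(G)^{n-1}$ with
\[
\pl c=0,\qquad \pl h=cs-zf .
\]
Representatives exist, and they pull back by
$\varphi^*(c,h)=(c\varphi_0,h\varphi)$. Given two representatives $r=(c,h)$ and
$r'=(c',h')$ of one roof, choose $x$ with $\pl x=c-c'$ and $xs\equiv h-h'$, and
put
\[
\langle r,r'\rangle:=xj\in R(X)^{n-1}/\text{coboundaries}.
\]
By uniqueness, this is invariant under pullback and satisfies
$\langle r,r'\rangle+\langle r',r''\rangle=\langle r,r''\rangle$.

Choose a representative $r_G$ of each roof. Assign
$\langle\varphi^*r_{G'},r_G\rangle$ to a morphism $\varphi\colon G\to G'$, and
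its negative to the same arrow traversed backwards. This assignment is additive
under composition. Along a loop $\gamma$, the differentials of these elements
cancel, as do the effects of changing the $r_G$. Their sum is therefore a class
\[
\hol_R(\gamma)\in H^{n-1}R(X)
\]
depending only on the free homotopy class of $\gamma$. It is natural for dg
natural transformations of pointed modules that preserve $z$. Taking $R=R_I$ and
using Lemma \ref{lem:I}, we obtain the \emph{class of the loop}
$\hol(\gamma)\in\Ext^{n-1}_{\sD/\sA}(X,Z)$. By Lemma \ref{lem:local}, it does
not depend on $I$.

For an exact category, Retakh's isomorphism
$\Ext^{n-1}_\sC(X,Z)\to\pi_1\ext^n_\sC(X,Z)$ has the following explicit form;
see \cite[\S3.1]{Her} and \cite[\S3]{VolWit}. Given an $(n-1)$-extension $\F$
with roof $(F,t,g)$, form the $n$-extension
\[
\bar\F\colon\quad 0\to Z\to F_{n-2}\to\cdots\to F_0
\xrightarrow{(t,-t)}X\oplus X\xrightarrow{\ +\ }X\to0 .
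\]
The two inclusions $i_1,i_2\colon X\to X\oplus X$ define two morphisms from the
trivial extension to $\bar\F$, and hence a loop. It is moved to any other base
point $\G'$ by Baer sum with $\G'$.

\begin{lemma}\label{lem:retakh}
For $n\geq2$, the map $\hol$ is inverse to this isomorphism, up to a sign
depending only on $n$.
\end{lemma}

\begin{proof}
Take $R=R_I$. For an extension $\G$, the roof $G\times_XG'$, with the sum of the
two maps to $Z$, maps naturally to the Baer sum. It has the representative
$(c+c',h\,\mathrm{pr}_1+h'\mathrm{pr}_2)$. If $(c',h')$ is kept fixed, it
cancels from every difference, so Baer sum with $\G'$ preserves $\hol$.

The roof $(X,\id,0)$ maps to the trivial extension, so we may use it as the
source of $i_1$ and $i_2$. Let $\bar g\colon\bar F\to Z$ be the map in the roof
of $\bar\F$. Since $\bar gi_1=0$ and $i_1$ is a weak equivalence, $\bar\F$ has a
representative $(0,h)$. The class of the loop is then $\pm h(i_1-i_2)$. The map
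$\nu\colon F\to\bar F$ of degree $-1$ which is $(-1)^i$ on $F_i$ satisfies
$\pl\nu=(i_1-i_2)t$. Hence
\[
h(i_1-i_2)t=h\,\pl\nu\equiv\pm(\pl h)\nu=\pm z\bar g\nu=\pm zg,
\]
where all signs depend only on $n$. The class of the loop is thus $\pm gt^{-1}$.
\end{proof}

\section{An operadic model}

\subsection{The Kleisli category of a commuting pair}\label{sec:kleisli}

In this subsection only, juxtaposition denotes the tensor product, $\circ$
denotes composition in $\sD$, and $*$ denotes composition in a Kleisli category.

Let $\sD_X$ be the Kleisli dg category of the comonad $-\ot X$. It has the
objects of $\sD$, and
\[
\sD_X(M,N)=\sD(MX,N),\qquad g*f=g\circ\hat f,\qquad
\hat f:=(fX)\circ(M\Delta).
\]
There is a dg functor $J\colon\sD\to\sD_X$, $J\varphi=\varphi\varepsilon$, which
is the identity on objects. Let $u\in\sD_X(\one,X)$ be given by $\id_X$.

\begin{lemma}\label{lem:kleisli}
The dg category $\sD_X$ has a monoidal structure for which $J$ is strict
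monoidal and
\[
u\ot u=J\Delta*u,\qquad J\tau_M*(M\ot u)=u\ot M .
\]
\end{lemma}

\begin{proof}
For $f\in\sD_X(M,N)$ and an object $P$, define
\[
P\ltimes f:=Pf,\qquad f\rtimes P:=(fP)\circ(M\tau_P).
\]
The first operation is clearly a dg functor. The second preserves identities, by
the counit axiom in \eqref{eq:tau}. By the comultiplication axiom,
\begin{align*}
(N\tau_P)\circ\widehat{f\rtimes P}
&=(fXP)\circ(MX\tau_P)\circ(M\tau_PX)\circ(MP\Delta)\\
&=(fXP)\circ(M\Delta P)\circ(M\tau_P)=(\hat fP)\circ(M\tau_P).
\end{align*}
Composing with $gP$ gives $(g\rtimes P)*(f\rtimes P)=(g*f)\rtimes P$. The first
two axioms in \eqref{eq:tau} give $(f\rtimes P)\rtimes Q=f\rtimes PQ$ and
$f\rtimes\one=f$. The corresponding identities for $\ltimes$, and
$(Q\ltimes f)\rtimes P=Q\ltimes(f\rtimes P)$, are immediate.

It remains to check the interchange law. For $g\in\sD_X(M',N')$, write $fg$ for
the tensor product of $f$ and $g$ in $\sD$. By naturality and multiplicativity
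of $\tau$,
\begin{align*}
(f\rtimes N')*(M\ltimes g)
&=(fN')\circ(M\tau_{N'})\circ(MgX)\circ(MM'\Delta)\\
&=(fg)\circ(M\tau_{M'X})\circ(MM'\Delta)\\
&=(fg)\circ(M\tau_{M'}X)\circ(MM'\tau_X)\circ(MM'\Delta),
\end{align*}
whereas
\[
(N\ltimes g)*(f\rtimes M')
=(-1)^{|f||g|}(fg)\circ(M\tau_{M'}X)\circ(MM'\Delta).
\]
These agree up to the Koszul sign because $\tau_X\circ\Delta=\Delta$. Hence
$f\ot g:=(f\rtimes N')*(M\ltimes g)$ is a monoidal structure.

The counit axiom gives $J\varphi\rtimes P=J(\varphi P)$, and clearly
$P\ltimes J\varphi=J(P\varphi)$, so $J$ is strict monoidal. Finally, as
morphisms of $\sD$, both sides of the first asserted identity equal $\Delta$,
and both sides of the second equal $\tau_M$.
\end{proof}

\begin{lemma}\label{lem:central}
The data $(Z,J\mu,J\eta,J\sigma)$ form a braided commutative monoid in the left
weak centre of $\sD_X$.
\end{lemma}

\begin{proof}
The functor $J$ preserves the equations \eqref{eq:sigma}, so only the naturality
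of $J\sigma$ is in question. For $f\in\sD_X(M,N)$, we have
\begin{align*}
J\sigma_N*(Z\ltimes f)&=\sigma_N\circ(Zf)=(fZ)\circ(M\sigma_X)\circ(\sigma_MX),\\
(f\rtimes Z)*J\sigma_M&=(fZ)\circ(M\tau_Z)\circ(\sigma_MX).
\end{align*}
These agree since $\sigma_X=\tau_Z$.
\end{proof}

Reversing the arrows, but not the order of the tensor factors, turns the axioms
\eqref{eq:sigma} into \eqref{eq:tau}. Lemma \ref{lem:kleisli} therefore applies
to $Z$ in $(\sD_X)^{\mathrm{op}}$. It shows that the Kleisli category $\sK$ of
the monad $-\ot Z$ on $\sD_X$ is a monoidal dg category. We have
\[
\sK(M,N)=\sD_X(M,N\ot Z)=\sD(M\ot X,N\ot Z),
\]
and strict monoidal dg functors $\sD\to\sD_X\to\sK$ that are the identity on
objects. From now on these functors are left implicit. Let $v\in\sK(Z,\one)$ be
given by the identity of $Z$ in $\sD_X$. Lemma \ref{lem:kleisli} and its dual
yield the following identities in $\sK$:
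\begin{equation}\label{eq:uv}
\begin{aligned}
u\ot u&=\Delta u,\qquad & \tau_M(M\ot u)&=u\ot M,\\
v\ot v&=v\mu, & (M\ot v)\sigma_M&=v\ot M .
\end{aligned}
\end{equation}

\subsection{A multiplicative envelope of the unit}\label{sec:L}

\begin{prop}\label{prop:L}
The unit $\one$ has an envelope $\iota\colon\one\to L$ in $\widehat\sK$ which is
a monoid with unit $\iota$. More precisely, $L$ is the sum of all finite words
$A_{i_1}\ot\cdots\ot A_{i_n}$ in a family of objects of $\sA$, the
multiplication $m$ is concatenation, and $\delta$ is a derivation.
\end{prop}

\begin{proof}
Start with the empty family, so that $L_0=\one$. Given $L_n$, add one letter
$A_c:=A$ for each $A\in\sA$ and each closed morphism $c\colon A\to L_n$ of
degree one. Let $L_{n+1}$ be the sum of all words in the enlarged family. Put
$\delta=c$ on $A_c$, and extend $\delta$ as a derivation. The derivation
$\pl\delta+\delta^2$ vanishes on the old letters by induction, and on the new
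ones because $c$ is closed. Hence it is zero.

Let the weight of a word be the sum of the weights of its letters. Give $A_c$ a
positive weight larger than those of the finitely many words met by $c$. Then
$\delta$ lowers weights, and $L_{n+1}$ is a twisted sum. The union $L$ of the
$L_n$ is local, by the argument of Lemma \ref{lem:local}(2). The empty word is
$\one$, and all other words lie in $\sA$ because $\sA$ is closed under tensor
products. Finally, $m$ is closed since $\delta$ is a derivation.
\end{proof}

Put $R(M):=\widehat\sK(M,L)$ and $z:=\iota v\in R(Z)$. On $\sD$, this is a
pointed module, and all morphisms of $\sK$ act on it as well. It carries the
associative product
\[
R(M)\ot_\Bbbk R(N)\to R(M\ot N),\qquad x\cdot y:=m(x\ot y),
\]
which obeys the Leibniz rule and
$(x\cdot y)(\varphi\ot\psi)=(-1)^{|y||\varphi|}(x\varphi)\cdot(y\psi)$. For
$x\in R(M)$ and $y\in R(X)$, the identities \eqref{eq:uv} give
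\begin{equation}\label{eq:rules}
z\cdot z=z\mu,\qquad (x\cdot z)\sigma_M=z\cdot x,\qquad
(y\cdot x)\tau_M(M\ot u)=(yu)\cdot x .
\end{equation}

\begin{prop}\label{prop:theta}
The map
\[
\theta\colon\Ext^n_{\sD/\sA}(X,Z)\to H^nR(\one),\qquad\alpha\mapsto(z\alpha)u,
\]
is an isomorphism with $\theta(\eta\varepsilon)=[\iota]$. For each loop $\gamma$
of roofs, $\theta(\hol\gamma)=\hol_R(\gamma)\,u$.
\end{prop}

\begin{proof}
Let $V\colon\sK\to\sD_X$, $N\mapsto N\ot Z$, be the right adjoint of
$\sD_X\to\sK$, and let $I$ be an envelope of $Z$ in $\widehat\sD$. Both Kleisli
adjunctions extend summand by summand to twisted sums:
\[
\widehat\sK(M,L)=\widehat{\sD_X}(M,VL),\qquad
\widehat{\sD_X}(M,JI)=\widehat\sD(M\ot X,I),
\]
naturally in $M\in\sD_X$. By the first equality $VL$ is local, and its summands
other than $Z$ lie in $\sA\ot Z\subset\sA$. By the second equality and
$\sA\ot X\subset\sA$, the twisted sum $JI$ is local as well. So both are
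envelopes of $Z$ in $\widehat{\sD_X}$, and Lemma \ref{lem:local} provides a
homotopy equivalence $VL\to JI$ under $Z$. It induces quasi-isomorphisms
\[
\Phi\colon R(M)\to R_I(M\ot X)
\]
with $\Phi(x\varphi)=\Phi(x)\hat\varphi$ for morphisms $\varphi$ of $\sD_X$, and
with $\Phi(\iota y)=\iota_Iy$ for $y\in\sK(M,\one)=\sD(M\ot X,Z)$. In particular,
$\Phi(z)=\iota_I(Z\ot\varepsilon)$ and $\Phi(\iota)=\iota_I\eta\varepsilon$. We
have $\hat u=\Delta$, and $\hat\varphi=\varphi\ot X$ if $\varphi$ comes from
$\sD$. Hence
\[
\Phi\theta(\alpha)=\iota_I(Z\ot\varepsilon)(\alpha\ot X)\Delta
=\iota_I\alpha(X\ot\varepsilon)\Delta=\iota_I\alpha ,
\]
and Lemma \ref{lem:I} proves the first assertion.

Both $\Phi$ and $x\mapsto x(M\ot\varepsilon)$ are morphisms of pointed modules,
from $R$ and from $R_I$ respectively, to $M\mapsto R_I(M\ot X)$. Thus
$\Phi(\hol_R\gamma)=\hol_{R_I}(\gamma)(X\ot\varepsilon)$. Precomposing with
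$\Delta$ gives
$\Phi(\hol_R(\gamma)u)=\hol_{R_I}(\gamma)=\Phi\theta(\hol\gamma)$.
\end{proof}

\subsection{The operad and its cohomology}\label{sec:operad}

The complexes
\[
\cO(n):=\widehat\sK(L^{\ot n},L)
\]
form a dg operad with multiplication $m$ and unit $\iota$. Let $C(\cO)$ be its
normalised total complex, as in \S\ref{app:operads}. With $\bar L=L/\one$, the
normalised part of $\cO(n)$ is $\bar\cO(n)=\widehat\sK(\bar L^{\ot n},L)$. By
Lemma \ref{lem:local}(1), it is acyclic for $n\geq1$.

For a cocycle $a\in R(\one)^p$, the element $\ad_a:=m(a\ot L)-m(L\ot a)$ is a
cocycle in $\bar\cO(1)$. There is therefore a morphism $D_a\colon L\to L$ of
degree $p-1$, unique up to a coboundary, with
\begin{equation}\label{eq:D}
\pl D_a=\ad_a,\qquad D_a\iota=0 .
\end{equation}
Note that $\ad_ax=a\cdot x-(-1)^{p|x|}x\cdot a$ for $x\in R(M)$.

\begin{theorem}\label{thm:main}
Let $(X,Z)$ be a commuting pair in $\sD$, and let $\sA$ be admissible. The
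projection $C(\cO)\to R(\one)$ is a quasi-isomorphism. Together with $\theta$,
it identifies $\Ext_{\sD/\sA}(X,Z)$ with the cohomology of the $E_2$-algebra
$C(\cO)$, and makes it a Gerstenhaber algebra. The product is \eqref{eq:cup},
with unit $\eta\varepsilon$. If cocycles $a$ and $b$ of degrees $p$ and $q$
represent $\theta(\alpha)$ and $\theta(\beta)$, then
\begin{equation}\label{eq:bracket}
\theta\{\alpha,\beta\}=(-1)^{p-1}\big[D_ab+(-1)^{pq}D_ba\big].
\end{equation}
Different choices of $L$ give $E_2$-algebras connected by quasi-isomorphisms
that induce the identity on $\Ext_{\sD/\sA}(X,Z)$.

In particular, all this holds for $\Ext_\sC(X,Z)$ if $\sC$ is an exact category
satisfying \eqref{E}.
\end{theorem}

\begin{proof}
The kernel of the projection is the limit of its quotients by arity. These form
a tower of surjections with the acyclic kernels $\bar\cO(n)[-n]$, $n\geq1$, so
the limit is acyclic. The $E_2$- and Gerstenhaber structures now come from
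Proposition \ref{prop:theta} and the results quoted in \S\ref{app:operads}.

The projection takes the cup product to the product of $R(\one)$. Since
$\pl(D_ba)=\ad_ba$, we have $b\cdot a\equiv(-1)^{pq}a\cdot b$. By
\eqref{eq:rules}, the following holds in cohomology:
\begin{align*}
z(\alpha\cup\beta)&=(z\cdot z)(\alpha\ot Z)\sigma_X(\beta\ot X)\Delta
=(z\alpha\cdot z)\sigma_X(\beta\ot X)\Delta\\
&=(z\cdot z\alpha)(\beta\ot X)\Delta=(-1)^{pq}(z\beta\cdot z\alpha)\Delta .
\end{align*}
Precomposing with $u$ and using $\Delta u=u\ot u$, we find
$\theta(\alpha\cup\beta)=(-1)^{pq}[b\cdot a]=[a\cdot b]$.

Choose cocycles $\phi$ and $\psi$ of $C(\cO)$ with $\phi_0=a$ and $\psi_0=b$,
where the index denotes arity. By \eqref{eq:arityone} and \eqref{eq:D}, we may
take $D_a=(-1)^{p-1}\phi_1$ and $D_b=(-1)^{q-1}\psi_1$. The component of arity
zero of $\{\phi,\psi\}$ is $\phi_1b-(-1)^{(p-1)(q-1)}\psi_1a$, which is
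\eqref{eq:bracket}.

Finally, let $L'$ be a second monoid as in Proposition \ref{prop:L}. Run the
construction again, starting from the disjoint union of the letters of $L$ and
$L'$. This gives a third one, $L''$, containing both. Let $\cO''$ be its operad
and $i\colon L\to L''$ the inclusion. The complexes
\[
\mathcal P(n):=\{(\phi,\phi'')\in\cO(n)\times\cO''(n)\mid
i\phi=\phi''i^{\ot n}\}
\]
form a dg operad with multiplication that maps to $\cO$ and to $\cO''$. For
$n\geq1$, its normalised part is the fibre product of $\bar\cO(n)$ and
$\bar\cO''(n)$ over $\widehat\sK(\bar L^{\ot n},L'')$. All three complexes are
acyclic and the map from $\bar\cO''(n)$ is surjective, so the fibre product is
acyclic. Moreover, $\mathcal P(0)=\cO(0)$, and $\cO(0)\to\cO''(0)$ is a
quasi-isomorphism by Lemma \ref{lem:local}(2). It commutes with the maps
$\theta$ because $i$ preserves the unit. Hence
$C(\cO)\leftarrow C(\mathcal P)\to C(\cO'')$ are quasi-isomorphisms of the
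required kind, and the same argument applies to $L'$.
\end{proof}

\subsection{The bracket from the hexagon}

\begin{theorem}\label{thm:hexagon}
Let $\sC$ be an exact category satisfying \eqref{E}. Let $\E$ and $\F$ be
extensions of $X$ by $Z$, of lengths $p,q\geq1$ and with classes $\alpha$ and
$\beta$, whose hexagon is defined. Then $\mu\#(\E\ot Z)\#(X\ot\F)\#\Delta$
represents $\alpha\cup\beta$, and the class of the hexagon is
$(-1)^{p-1}\{\alpha,\beta\}$.
\end{theorem}

\begin{proof}
We use the pointed module $R$ of \S\ref{sec:L}. Choose representatives
$(\bar a,h)$ of $E$ and $(\bar b,h')$ of $F$, so that
\[
\pl h=\bar as-zf,\qquad \pl h'=\bar bt-zg .
\]
Then $a:=\bar au$ and $b:=\bar bu$ represent $\theta(\alpha)$ and
$\theta(\beta)$.

\smallskip
\emph{A representative of the splice.} Put
\[
r(E,F):=\big(\bar a\cdot\bar b,\ (-1)^p(\bar a\cdot h')\pi_1+(h\cdot z)\pi_2\big).
\]
The differential of the second entry is
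\[
(\bar a\cdot\bar b)(X\ot t)\pi_1-(\bar a\cdot z)(X\ot g)\pi_1
+(\bar a\cdot z)(s\ot Z)\pi_2-z\mu(f\ot Z)\pi_2 .
\]
The middle terms cancel by \eqref{eq:fibre}, so $r(E,F)$ is a representative of
$S(E,F)$. As $(\bar a\cdot\bar b)\Delta u=a\cdot b$, this proves the first
assertion.

\smallskip
\emph{Transport along half of the loop.} Write $r=r(E,F)$ and
$r'=(-1)^{pq}r(F,E)$. By \eqref{eq:edges} and the second rule in
\eqref{eq:rules}, their pullbacks to $T(E,F)$ are
\begin{align*}
\lambda^*r&=\big(\bar a\cdot\bar b,\ (-1)^p(\bar as)\cdot h'+h\cdot(zg)\big),\\
\kappa^*r'&=\big((-1)^{pq}(\bar b\cdot\bar a)\tau_X,\
(-1)^{pq+q}(\bar b\cdot h)\tau_E(E\ot t)+(-1)^p(zf)\cdot h'\big).
\end{align*}
Define $c\in R(X\ot X)$ and $y\in R(E\ot X)$ by
\[
c:=(-1)^{pq}(\bar b\cdot\bar a)\tau_X-\bar a\cdot\bar b,\qquad
y:=(-1)^{pq+q}(\bar b\cdot h)\tau_E-h\cdot\bar b .
\]
The Leibniz rule gives $(-1)^p\pl h\cdot h'\equiv h\cdot(\bar bt-zg)$. Therefore
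$\kappa^*r'-\lambda^*r$ has first entry $c$, and its second entry is congruent
to $y(E\ot t)$. Furthermore,
\[
\pl y=c(s\ot X)-(-1)^{pq}(\bar b\cdot z)\tau_Z(f\ot X)+(zf)\cdot\bar b
=c(s\ot X),
\]
because $(\bar b\cdot z)\tau_Z=(\bar b\cdot z)\sigma_X=z\cdot\bar b$. Since
$s\ot X$ is a weak equivalence, Lemma \ref{lem:lift} gives $x\in R(X\ot X)$ with
$\pl x=c$ and $x(s\ot X)\equiv y$. Then $x(s\ot t)\equiv y(E\ot t)$, so the
first two arrows of \eqref{eq:loop} contribute
\[
\langle\kappa^*r',\lambda^*r\rangle=x\Delta
\]
to $\hol_R$.

\smallskip
\emph{Evaluation on $u$.} By the third rule in \eqref{eq:rules},
\[
c(X\ot u)=(-1)^{pq}\ad_b\bar a,\qquad y(E\ot u)=(-1)^{pq+q}\ad_bh .
\]
As $(X\ot u)s=(s\ot X)(E\ot u)$ in $\sK$, the element $x_1:=x(X\ot u)\in R(X)$
satisfies
\begin{equation}\label{eq:problem}
\pl x_1=(-1)^{pq}\ad_b\bar a,\qquad x_1s\equiv(-1)^{pq+q}\ad_bh .
\end{equation}
On the other hand, \eqref{eq:D} gives $\pl(D_b\bar a)=\ad_b\bar a$ and $D_bz=0$,
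whence
\[
\pl(D_bh)=\ad_bh-(-1)^qD_b\bar as .
\]
So $(-1)^{pq}D_b\bar a$ also solves \eqref{eq:problem}. By the uniqueness in
Lemma \ref{lem:lift}, it is congruent to $x_1$. Consequently,
\begin{equation}\label{eq:half}
x\Delta u=x(u\ot u)=x_1u\equiv(-1)^{pq}D_ba .
\end{equation}

The last two arrows of \eqref{eq:loop} arise from the first two by exchanging
$E$ and $F$ and multiplying all roofs by $(-1)^{pq}$. After evaluation on $u$,
they therefore contribute $D_ab$. By Proposition \ref{prop:theta}, the class of
the hexagon is mapped by $\theta$ to $[D_ab+(-1)^{pq}D_ba]$. Comparison with
\eqref{eq:bracket} finishes the proof.
\end{proof}

\begin{rem}
Let $\E=\F$ with $p$ even. The first two arrows of \eqref{eq:loop} then form a
loop by themselves, whose class is $[D_aa]$ by \eqref{eq:half}. Up to sign, this
is Gerstenhaber's squaring operation $\phi\mapsto\phi\circ\phi$ on the
cohomology of $C(\cO)$. For $X=Z=\one$, Lemma \ref{lem:retakh} and Theorem
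\ref{thm:hexagon} thus answer \cite[Question~5.2.15]{Her}: with the signs
normalised as above, the loop operations satisfy the Gerstenhaber identities as
soon as they are defined for all extensions.
\end{rem}

\section{Examples}

\subsection{Non-exact tensor products}\label{sec:res}

By Proposition \ref{prop:necessary}, Theorem \ref{thm:main} applies to all
commuting pairs in a rigid abelian monoidal category, finite or not, and in the
category of comodules over any bialgebra over a field. When \eqref{E} fails, it
can often be applied with a smaller $\sA$.

In an abelian category with a monoidal structure, let a \emph{resolution} of $X$
be a quasi-isomorphism $P\to X$ with $P$ bounded above. Call it \emph{pure} if
$P\ot M\to X\ot M$ is a quasi-isomorphism for every object $M$.

\begin{cor}\label{cor:res}
The conclusions of Theorem \ref{thm:main} hold for $\Ext_\sC(X,Z)$ in each of
the following cases.
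\begin{enumerate}
\item The category $\sC$ is abelian, and for every resolution $Q\to X$ there is
a quasi-isomorphism $P\to Q$ such that $P\to X$ is a pure resolution.
\item The category $\sC$ is exact, and $X$ has a projective resolution $P$ such
that $P\ot W\to X\ot W$ is a quasi-isomorphism for every finite tensor product
$W$ of copies of $P$, $X$, and $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\sD$ consist of the complexes that are bounded above.

(1) Let $\sA$ consist of those $A$ for which $A\ot M$ is acyclic for all
$M\in\sC$. Then $A\ot W$ is acyclic for all $W\in\sD$, being the total complex
of a double complex with acyclic rows and finite diagonals. Hence
$\sA\ot\sD\subset\sA$, and $\sA$ is admissible. The groups
$\Ext_{\sD/\sA}(X,Z)$ and $\Ext_\sC(X,Z)$ are the colimits of $H\sD(P,Z)$ over
the pure resolutions and over all resolutions, respectively, in the homotopy
category. By assumption, the former are cofinal among the latter.

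(2) Let $\sA$ be generated under shifts, cones, and homotopy equivalences by the
complexes $\operatorname{cone}(P\to X)\ot W$, with $W$ as in the statement or
$W=\one$. These complexes are acyclic. Each is the cone of a map between two of
the $W$, so $\sA$ is admissible. Since $\sD(P,A)$ is acyclic for $A\in\sA$ and
$P\to X$ is a weak equivalence, $\Ext_{\sD/\sA}(X,Z)=H\sD(P,Z)=\Ext_\sC(X,Z)$.
\end{proof}

Case (1) includes sheaves of modules on a ringed space, with $X$ flat and $Z$
arbitrary. For $X=Z=\one$, the hypothesis in (2) is the power flatness of
\cite{VolWit}.

\subsection{Bialgebroids}

Let $(U,A)$ be a left bialgebroid, and regard left $U$-modules as right
$A$-modules through the target map. On $M\ot_AN$, this action is the one on $N$.
We refer to \cite[\S A.2]{FioKow} for these notions.

\begin{cor}\label{cor:bialgebroid}
Let $(X,Z)$ be a commuting pair of left $U$-modules. The conclusions of Theorem
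\ref{thm:main} hold
\begin{enumerate}
\item for the cohomology of $\Hom_U(\mathrm{Bar}_\bullet(U,X),Z)$, without any
further hypothesis;
\item for $\Ext_U(X,Z)$, if $U$ and $X$ are flat as right $A$-modules.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The sequences of $U$-modules that split as right $A$-modules form an exact
structure, for which the bar resolution is a projective resolution. Every
functor $-\ot_AN$ preserves these sequences, so Proposition
\ref{prop:necessary}(2) applies.

(2) A free resolution of $X$ over $U$ is a flat resolution of the flat right
$A$-module $X$, and hence is pure. It maps to every other resolution, so
Corollary \ref{cor:res}(1) applies.
\end{proof}

\subsection{Two counterexamples}\label{sec:counter}

Both examples are categories of modules over a bialgebroid, with a closed
symmetric monoidal structure. The braidings of $X$ and $Z$ are given by the
symmetry, so the pair commutes. In the first example $X$ is flat over the base
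but $U$ is not. In the second, $U$ is free but $X$ is not flat.

\begin{prop}
Let $M=(\mathbb Q/\mathbb Z)^2$, and let $U=\mathbb Z\oplus M$ be the ring with
$M^2=0$. Then $U$ is a commutative and cocommutative Hopf algebra over
$\mathbb Z$, and the Yoneda algebra $\Ext_U(\mathbb Z,\mathbb Z)$ is not graded
commutative.
\end{prop}

\begin{proof}
As $M\ot_{\mathbb Z}M=0$, the ring $U$ is the symmetric algebra of $M$. It is a
Hopf algebra in which $M$ is primitive. Regard abelian groups as $U$-modules via
the counit. Let $\xi$ and $\omega$ be the classes of
\[
0\to M\to U\to\mathbb Z\to0,\qquad
0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0 .
\]
Since $U$ is free, precomposition with $\xi$ is injective on
$\Ext^n_U(M,\mathbb Z)$ for $n\geq1$. The module
$\mathbb Q=U\ot_{\mathbb Z}\mathbb Q$ is a sequential colimit of free modules,
so it has projective dimension at most one. Precomposition with $\omega$ is
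therefore injective on $\Ext^n_U(\mathbb Z,\mathbb Z)$ for $n\geq2$.

Put $x_i=\omega\,\mathrm{pr}_i\,\xi\in\Ext^2_U(\mathbb Z,\mathbb Z)$ for $i=1,2$.
As $\omega\neq0$, we have $x_i\neq0$, and hence $x_i\omega\neq0$. Thus
\[
x_2x_1-x_1x_2=(x_2\omega\,\mathrm{pr}_1-x_1\omega\,\mathrm{pr}_2)\,\xi\neq0 .
\qedhere
\]
\end{proof}

The second example uses the tensor square of an idempotent ideal, familiar from
almost ring theory \cite{GabRam}.

\begin{prop}
There are a commutative ring $A$, a cocommutative $A$-coalgebra $X$, and a
commutative $A$-algebra $Z$ with $\Hom_A(X,Z)=0$ and $\Ext^2_A(X,Z)\neq0$. In
particular, $\Ext_A(X,Z)$ admits no structure of a unital graded ring.
\end{prop}

\begin{proof}
Let $k$ be a field, let $V=k[t^r\mid r\in\mathbb Q_{>0}]$, and let
$\mathfrak n$ be the ideal generated by all $t^r$. Put $B=V/tV$ and
$A=B\ot_kB$. The augmentation ideal $\mathfrak m$ of $A$ satisfies
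$\mathfrak m^2=\mathfrak m$. Set $Z=A/\mathfrak m=k$ and
$X=\mathfrak m\ot_A\mathfrak m$, and let $\varepsilon\colon X\to A$ be the
multiplication. Since $\mathfrak mX=X$, we have $\Hom_A(X,Z)=0$.

If $N=\mathfrak mN$, then $\mathfrak m\ot_AN\to N$ is surjective, with kernel
annihilated by $\mathfrak m$. It therefore becomes an isomorphism after applying
$\mathfrak m\ot_A-$. Taking $N=X$ and $N=\mathfrak m$ shows that
$\varepsilon\ot X=X\ot\varepsilon\colon X\ot_AX\to X$ is an isomorphism. Its
inverse $\Delta$ is counital. It is cocommutative because the flip exchanges
$\varepsilon\ot X$ and $X\ot\varepsilon$. It is coassociative because
$(\Delta\ot X)\Delta$ and $(X\ot\Delta)\Delta$ are both inverse to the
isomorphism $X\ot\varepsilon\ot\varepsilon$.

The ideal $\mathfrak n$ is a directed union of principal ideals in a domain, and
hence flat over $V$. In the exact sequence
\[
0\to k\xrightarrow{\ t\ }\mathfrak n/t\mathfrak n\to B\to k\to0,
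\]
the two middle terms are thus flat over $B$, and
$(\mathfrak n/t\mathfrak n)\ot_Bk=\mathfrak n/\mathfrak n^2=0$. Splicing copies
of it shows that $\Tor^B_n(k,k)$ is $k$ for even $n$ and zero for odd $n$. By the
K\"unneth formula, $\Tor^A_{2n}(k,k)$ and its dual $\Ext^{2n}_A(k,k)$ have
dimension $n+1$. The kernel of $X\to\mathfrak m$ is
$\Tor_1^A(\mathfrak m,k)=\Tor^A_2(k,k)=k^2$, so there is an exact sequence
\[
\Ext^2_A(X,k)\to\Ext^2_A(k^2,k)\to\Ext^3_A(\mathfrak m,k)=\Ext^4_A(k,k).
\]
The middle term has dimension $4$ and the last has dimension $3$. Hence
$\Ext^2_A(X,k)\neq0$.
\end{proof}

Here the bialgebroid is $U=A$, and $\Hom_U(\mathrm{Bar}_\bullet(U,X),Z)=0$. So
projectivity of $U$ alone does not ensure that the bar complex computes
$\Ext_U(X,Z)$. A condition on $X$, as is implicit in \cite[\S2.1]{FioKow}, is
needed.

\appendix

\section{Centres and operads}

\subsection{Commuting pairs}\label{app:centres}

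In a monoidal dg category, all structure maps below are closed of degree zero,
and naturality refers to morphisms of every degree.

A \emph{braided commutative monoid in the left weak centre} is a monoid
$(Z,\mu,\eta)$ with natural maps $\sigma_M\colon Z\ot M\to M\ot Z$ such that
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_{M\ot N}=(M\ot\sigma_N)(\sigma_M\ot N),\qquad\sigma_\one=\id,\qquad
\sigma_M(\eta\ot M)=M\ot\eta,\\
\sigma_M(\mu\ot M)=(M\ot\mu)(\sigma_M\ot Z)(Z\ot\sigma_M),\qquad\mu\sigma_Z=\mu .
\end{gathered}
\end{equation}
A \emph{braided cocommutative comonoid in the right weak centre} is a comonoid
$(X,\Delta,\varepsilon)$ with natural maps $\tau_M\colon M\ot X\to X\ot M$ such
that
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau_{M\ot N}=(\tau_M\ot N)(M\ot\tau_N),\qquad\tau_\one=\id,\qquad
(\varepsilon\ot M)\tau_M=M\ot\varepsilon,\\
(\Delta\ot M)\tau_M=(X\ot\tau_M)(\tau_M\ot X)(M\ot\Delta),\qquad
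\tau_X\Delta=\Delta .
\end{gathered}
\end{equation}
The two form a \emph{commuting pair} if $\sigma_X=\tau_Z$ as maps
$Z\ot X\to X\ot Z$.

\subsection{Operads with multiplication}\label{app:operads}

A \emph{dg operad with multiplication} is a nonsymmetric operad $\cO$ in
complexes of $\Bbbk$-modules, with cocycles $m\in\cO(2)^0$ and
$\iota\in\cO(0)^0$ such that $m\circ_1m=m\circ_2m$ and
$m\circ_1\iota=m\circ_2\iota=\id$. Let $\bar\cO(n)\subset\cO(n)$ consist of the
elements annihilated by every insertion of $\iota$. The \emph{normalised total
complex} is
\[
C(\cO)=\prod_{n\geq0}\bar\cO(n)[-n],
\]
with the sum of the internal and the Hochschild differential.

We use the following known results. The cup product and the brace operations
make $C(\cO)$ a homotopy Gerstenhaber algebra, naturally in $\cO$, and its
cohomology is a Gerstenhaber algebra \cite{GerVor,GetJon}. The operad governing
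these operations is quasi-isomorphic over $\mathbb Z$ to the chain operad of
little discs \cite{McCSmi}. It is in this sense that $C(\cO)$ is an
$E_2$-algebra. The cup product is normalised so that the projection to $\cO(0)$
is multiplicative for the product induced by $m$.

For the endomorphism operad of a monoid $L$, the remaining signs are fixed as
follows. Let $\omega\colon L[1]\to L$ be the closed isomorphism of degree one,
and identify $\phi_n\in\cO(n)$ with
$\omega^{-1}\phi_n\omega^{\ot n}\colon L[1]^{\ot n}\to L[1]$. On $C(\cO)[1]$, the
product $\phi\circ\psi$ is the sum of all insertions of $\psi$ into $\phi$, with
Koszul signs only. The bracket is its graded commutator, and the differential is
$\pl+\{m,-\}$. For $a\in\cO(0)^p$, one has
\[
m(\omega\ot\omega)\big(\omega^{-1}a\ot\id+\id\ot\omega^{-1}a\big)
=(-1)^{p-1}\big(m(a\ot L)-m(L\ot a)\big)\omega .
\]
Since $\pl(\omega^{-1}\phi_1\omega)=-\omega^{-1}(\pl\phi_1)\omega$, a cocycle
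$\phi$ of degree $p$ with $\phi_0=a$ therefore satisfies
\begin{equation}\label{eq:arityone}
\pl\phi_1=(-1)^{p-1}\ad_a .
\end{equation}

\end{document}
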